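# On the spatial Markov property of stochastic heat equations with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ solve $\partial_tU=\partial_x^2U+b(U)+\sigma(U)\xi$ on $\mathbb R\times[0,T]$, where $\xi$ is space-time white noise, $b$ and $\sigma$ are Lipschitz, and $\sigma$ is positive and $C^2$ on an interval containing the range of $U$. We prove that $(U,\partial_xU)$ is a strong Markov process in the space variable. Assing and Bichard established this for the Gaussian equation $b=0$, $\sigma=1$. Our result includes the Cole–Hopf solution of the KPZ equation. We also show that $(U,\partial_xU)$ generates the germ σ-algebra of a vertical line, up to null sets. The proof uses an entropy comparison of two conditioned solutions.

KEY WORDS: stochastic heat equation, Markov random field, enlargement of filtration, relative entropy, KPZ equation

## 1 Introduction

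The solution of a parabolic SPDE is Markovian in time by construction. Its behaviour across a line $\{x=\text{const}\}$ is less clear, because the noise on either side immediately affects the solution on the other. The classical notion here is the germ Markov property: the two sides are conditionally independent given the field in an infinitesimal neighbourhood of the line. Nualart and Pardoux [NP] proved it for heat equations with nonlinear drift and additive white noise. Balan and Kim [BK] treated linear equations with coloured noise.

Assing and Bichard [AB] went further for $\partial_tU=\partial_x^2U+\xi$ with zero initial condition. They showed that the Cauchy data $(U(x,\cdot),\partial_xU(x,\cdot))$ form a strong Markov process in $x$, by deriving an explicit equation for this process and proving uniqueness.

All these fields are Gaussian or are obtained from a Gaussian field by a change of measure. We study

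$$\partial_tU=\partial_x^2U+b(U)+\sigma(U)\,\xi,\qquad U(\cdot,0)=u^{\rm in}.\tag{1.1}$$

No change of measure removes $\sigma$, and we know of no earlier Markov property across vertical lines for non-constant $\sigma$, even of germ type. Lacker, Ramanan and Wu [LRW] proved the lattice analogue, but conditional independence is not preserved by weak limits. Conditioning on a strip and shrinking it meets another obstacle: intersections and suprema of σ-algebras need not commute [vW].

Our main result, Theorem 3.8, is the strong Markov property of the Cauchy data of (1.1) on every finite time horizon. Corollary 3.9 shows that no smaller state is possible. On the infinite horizon used in [AB], we obtain the Markov property at fixed points and at stopping times determined by a bounded time window. We do not treat arbitrary stopping times there. Nor do we obtain an explicit, well-posed equation in $x$, although Corollary 3.10 gives a closed equation when the noise is additive.

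Section 2 fixes notation. Section 3 states the results in the order of the argument:

* observe the Cauchy data at resolution $\delta$ with a Gaussian error, and bound the drift this information induces in the noise (Proposition 3.3);
* couple a solution conditioned on the observation with one conditioned, in addition, on an event to the left of the line (Lemma 3.4);
* exchange the two solutions gradually, over many spatial scales (Lemma 3.5);
* show that the exchange costs almost no entropy (Propositions 3.6 and 3.7).

Section 4 contains the proofs.

Several tools are borrowed. The description of entropy by adapted drifts is due to Föllmer [F]; see also [BD, Le], and [BG] for its use in field theory. Bounding a logarithmic derivative by an infinitesimal Girsanov shift is Bismut's method [Bi]. Our singular damping is a spatial counterpart of Wang's coupling [Wa], and Lemma 3.5 uses Lenglart's stopping argument [Ln].

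## 2 Notation

The horizon $T$ is finite unless stated otherwise. We write $z=(x,t)$, $z'=(y,s)$ and $L=\partial_t-\partial_x^2$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $|\cdot|_{L^2}$ is the space-time $L^2$ norm. The Itô–Walsh integral of $g$ is $\xi(g)$. Relative entropy is $H(\cdot|\cdot)$, and $\mathbb W$ is the law of white noise. All σ-algebras are completed. Equations hold in the sense of distributions, with initial value $u^{\rm in}$ for solutions of (1.1) and zero for their differences and for auxiliary fields.

For Lipschitz coefficients, (1.1) has a unique solution $U=\mathcal U(\xi)$. It is continuous and has locally bounded moments [W, S]. Let $\zeta$ be a white noise in some filtration indexed by $t$, and let $h$ be predictable with $|h|_{L^2}<\infty$. By stopping and Girsanov's theorem, $\mathcal U(\zeta+h)$ is the unique predictable solution of

$$Lu=b(u)+\sigma(u)h+\sigma(u)\zeta\tag{2.1}$$

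with $\int e^{-|x|}u^2\,dz<\infty$.

Let $\delta>0$ be small with $T/\delta^2\in\mathbb N$, and let $\alpha\in(0,\frac12]$. Constants $C$ do not depend on $\delta$ or $\alpha$. The letter $K$ denotes quantities $K\ge1$ that are $O(\delta^{-a})$ for every $a>0$. Both may change from line to line.

We use two sets of weights on an interval $D$.

**Case I.** $D=(-1,1)$, and
$$\rho=(|x|\vee\delta)\wedge(1-|x|),\qquad R=(1-|x|)^4,\qquad \varepsilon=|x|\vee\delta.$$

**Case II.** $D=(0,1)$, and
$$\rho=x\wedge(1-x),\qquad R=\Big(\frac{x}{\sqrt\delta}\Big)^{\alpha}\Big(\frac{x}{x+\delta}\Big)^4(1-x)^{-4},\qquad \varepsilon=\alpha+\frac{\delta}{x+\delta}+x.$$

In both cases put
$$\theta=\frac R{1+R},\qquad\bar\theta=1-\theta,\qquad\chi=\theta\bar\theta\le R\wedge R^{-1}.$$
Beyond each endpoint of $D$ we extend $\theta$ by its limit there, which is $0$ or $1$. Integrals without a domain are over $D\times[0,T]$.

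Set
$$\langle z,z'\rangle=1+\frac{|x-y|+|t-s|^{1/2}}{\rho(x)\wedge\rho(y)}.$$
Since $\rho$ is 1-Lipschitz, $\langle z,z''\rangle\le\langle z,z'\rangle\langle z',z''\rangle$. Call a positive function $\pi$ *$n$-moderate* if $\pi(x)\le\langle z,z'\rangle^n\pi(y)$ for all $z,z'$. Then $\rho$ and $\varepsilon$ are 1-moderate.

Up to a constant, $R$ is a product of at most nine factors $x^\alpha$, $x/(x+\delta)$, $(1-|x|)^{\pm1}$. For each factor, the ratio $Q\ge1$ of its values at $x$ and $y$ satisfies $Q\le\langle z,z'\rangle$ and $Q-1\le2\varepsilon(x)\langle z,z'\rangle^2$. Hence $\theta,\bar\theta,\chi$ are 9-moderate, and

$$|\theta(y)-\theta(x)|\le C\varepsilon(x)\chi(x)\langle z,z'\rangle^{10}.\tag{2.2}$$

Finally, define the local quadratic mean
$$\mathcal M_zf=\Big(\rho(x)^{-3}\int f(z')^2\langle z,z'\rangle^{-20}dz'\Big)^{1/2}.$$
Since $\int\langle z,z'\rangle^{-6}dz\le C\rho(y)^3$, every 11-moderate $\pi$ satisfies

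$$\int\pi\,(\mathcal M_zf)^2dz\le C\int\pi f^2.\tag{2.3}$$

## 3 Results

Our standing assumption is the following.

**(A)** The functions $b,\sigma$ are Lipschitz. The initial condition is deterministic, continuous and of subexponential growth. There is an open interval $I$ on which $\sigma$ is positive and $C^2$, and which almost surely contains all values of $U$.

For positive $\sigma\in C^2(\mathbb R)$ one takes $I=\mathbb R$. For $b=0$, $\sigma(u)=u$ and $u^{\rm in}>0$ one takes $I=(0,\infty)$, by strict positivity of the solution [M, S]. In that case $\log U$ is the Cole–Hopf solution of the KPZ equation.

The derivative $\partial_xU(x,\cdot)$ is a distribution in $t$, so we record its primitive.

**Proposition 3.1.** *The derivative $J(x,t)=\partial_x\int_0^tU(x,s)\,ds$ exists and is continuous. It is locally $\frac13$-Hölder in $x$, uniformly in $t\le T$, and for $x<x'$,*

$$J(x',t)-J(x,t)=\int_x^{x'}\!\Big(U(y,t)-u^{\rm in}(y)-\int_0^tb(U(y,s))\,ds\Big)dy-\xi\big(\mathbf 1_{(x,x']\times[0,t]}\,\sigma(U)\big).\tag{3.1}$$

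Thus
$$Y_x=(U(x,\cdot),J(x,\cdot))$$
is a continuous process in $E=C([0,T])^2$. Let $\mathcal F_x$ and $\mathcal F^x$ be generated by $U(y,\cdot)$ for $y\le x$ and for $y\ge x$, respectively. Taking one-sided derivatives shows that $Y_x$ is measurable with respect to both.

Up to and including Proposition 3.7 we work in the following setting, to which (A) will be reduced by truncation and scaling.

**(B)** The coefficients may depend measurably on $x$, with uniform Lipschitz and linear growth bounds. For $|x|\le1$ they do not depend on $x$, the coefficient $\sigma$ is positive, and $b,\sigma,1/\sigma,\sigma',\sigma''$ are bounded.

Constants depend only on $T$, on these bounds, and on the moments of $U$ on $[-1,1]\times[0,T]$.

Fix $0\le\varphi\in C_c^\infty((0,1))$ with integral one. For $0\le j<T/\delta^2$ put
$$\varphi_j(t)=\varphi(\delta^{-2}t-j),\qquad z_j=(0,j\delta^2),\qquad B_j=[0,\delta]\times[j\delta^2,(j+1)\delta^2].$$
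The Cauchy data of a field $\phi$ at resolution $\delta$ form the Euclidean vector $S\phi=(S_j\phi)_j$, where

$$S_j\phi=\big(\delta^{-5/2}\Phi_j(0),\ \delta^{-3/2}\Phi_j'(0)\big),\qquad\Phi_j(x)=\int_0^T\phi(x,t)\varphi_j(t)\,dt.$$

Note that $SU$ is a function of $Y_0$. Our observation is
$$O=SU+N,$$
where $N$ is a standard Gaussian vector independent of $\xi$.

We need to modify solutions inside $D$ without affecting them outside. For this we use the potential $V=\lambda\rho^{-2}$ with $\lambda=2\cdot10^4$. Let $G(z,z')$ be the Dirichlet Green's function of $L+V$ on $D$. Write $G\eta$ and $G(g\zeta)$ for the corresponding ordinary and stochastic convolutions.

**Lemma 3.2.** *(i) For $\nu\ge0$,*
$$\int G(z,z')^2\langle z,z'\rangle^{98}e^{-\nu(t-s)}dz'\le C\big(\rho(x)\wedge\nu^{-1/2}\big).$$
*The same holds for the integral in $z$, with $\rho(y)$ in place of $\rho(x)$.*

*(ii) If $(L+V)\phi=0$ in $D$ and $\int\rho^{100}\phi^2<\infty$, then $\phi=0$.*

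*Now let $L\phi=\eta+g\zeta$ in $D$, with $g$ bounded.*

*(iii) If $\rho^{-2}\phi$ and $\eta$ are square integrable near an endpoint of $D$, the equation holds across that endpoint when $\phi,\eta,g$ are extended by zero.*

*(iv) In Case I, for $p\ge2$,*
$$\|S_j\phi\|_p\le C_p\,\delta^{-3/2}\Big[\Big\|\int_{B_j}(\delta^{-2}|\phi|+|\eta|)\Big\|_p+\Big(\int_{B_j}\|g\|_p^2\Big)^{1/2}\Big].$$

Let $X$ be $O$ or $(O,\mathbf 1_A)$, where $A\in\mathcal F_0\vee\sigma(O)$. Its mutual information with $\xi$ is at most $\frac12\mathbb E|SU|^2+\log2<\infty$. We use two standard facts [F, J, Le].

* There is a field $\mathfrak h^X$, predictable in the filtration of $\xi$ initially enlarged by $X$, such that $\xi-\mathfrak h^X$ is a white noise in that filtration. Moreover $\mathbb E|\mathfrak h^X|_{L^2}^2<\infty$ and, almost surely,
$$\log\frac{d\mathbb P(\xi\in\cdot\,|X)}{d\mathbb W}(\xi)=\xi(\mathfrak h^X)-\tfrac12|\mathfrak h^X|_{L^2}^2.\tag{3.2}$$
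* If $\zeta$ is a white noise and $h$ is predictable in the same filtration, then
$$H(\operatorname{law}(\zeta+h)\,|\,\mathbb W)\le\tfrac12\mathbb E|h|_{L^2}^2.\tag{3.3}$$

**Proposition 3.3.** *Let $X=O$ in Case I, and let $X=O$ or $X=(O,\mathbf 1_A)$ in Case II. For every $p<\infty$,*
$$\|\mathfrak h^X(z)\|_p\le C_p\,\rho(x)^{-3/2}\qquad\text{for a.e. }z\in D\times[0,T].$$

Now fix $\ell>0$ and an event $A\in\mathcal F_0\vee\sigma(O)$ with $\mathbb P(A)\ge\delta^\ell$. The quantities $K$ may depend on $\ell$, but not on $A$. The measures
$$\mathbb P_0=\frac{\mathbb P(A|O)}{\mathbb P(A)}\,\mathbb P,\qquad\mathbb P_1=\frac{\mathbf 1_A}{\mathbb P(A)}\,\mathbb P$$
give $O$ the same law. Under $\mathbb P_0$ the field $\xi-\mathfrak h^O$ is a white noise independent of $O$, and so is $\xi-\mathfrak h^{(O,\mathbf 1_A)}$ under $\mathbb P_1$.

Couple the two systems so that they share $O$ and this white noise, called $\zeta$, and are conditionally independent given $(O,\zeta)$. This is the Yamada–Watanabe coupling [IW, Ch. IV.1]. In it, $\zeta$ remains a white noise in the joint filtration, which contains $O$ at time zero. We obtain solutions
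$$u_0=\mathcal U(\zeta+h_0),\qquad u_1=\mathcal U(\zeta+h_1),$$
where $(O,u_i)$ has the law of $(O,U)$ under $\mathbb P_i$. For predictable $h$ with $\mathbb E|h|_{L^2}^2<\infty$, define the cost
$$\mathcal C(h)=\tfrac12\mathbb E\big(|h|_{L^2}^2+|S\,\mathcal U(\zeta+h)-O|^2\big).$$

**Lemma 3.4.** *Let $u=\mathcal U(\zeta+h)$.*

*(i) For measurable $|F|\le1$, $\ \mathcal C(h)\ge\mathcal C(h_0)+\frac12\big(\mathbb EF(u)-\mathbb EF(u_0)\big)^2$.*

*(ii) $\mathcal C(h_1)\le\mathcal C(h_0)+K$. If $u=u_1$ on $\{x\le0\}$, then $\mathcal C(h)\ge\mathcal C(h_1)$.*

*(iii) On $D\times[0,T]$ we have $\|u_i(z)\|_4\le K$, and there are fields $m\ge1+|h_0|$ and $\iota\ge0$ with*
$$|h_0|+|h_1|\le m+\iota,\qquad\|m(z)\|_{32}\le K\rho^{-3/2},\qquad\big\||\iota|_{L^2}\big\|_4\le K.$$
*In Case II one can take $\iota=0$.*

We interpolate between $u_0$ and $u_1$ by interpolating the forcing of a damped equation. For predictable $f$ with $\|\mathcal M_zf\|_4<\infty$, let $\mathcal Tf$ be the solution of
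$$\phi=Gf+G\big([\sigma(u_0+\phi)-\sigma(u_0)]\zeta\big).$$
Put
$$w=\mathcal Tf,\qquad d=\mathcal T(\theta f),\qquad\bar d=\mathcal T(\bar\theta f),$$
$$e=d-\theta w,\qquad\bar e=\bar d-\bar\theta w,\qquad q=e+\bar e=d+\bar d-w,$$
and $\mathfrak m_p(z)=\rho(x)^2\|\mathcal M_zf\|_p$. The next lemma says that the errors $e,\bar e$ are small and that their sum is of second order.

**Lemma 3.5.** *At every $z$, and for $2\le p\le4$,*
$$\|w\|_p+\|Gf\|_p\le C\mathfrak m_p,\qquad\|w-Gf\|_p\le C\rho^{1/2}\mathfrak m_p,$$
$$\|e\|_p+\|\bar e\|_p\le C\chi(\varepsilon+\rho^{1/2})\mathfrak m_p,\qquad\|q\|_{16/15}\le C\chi\rho^{1/2}\mathfrak m_{32/15}^2.$$
*In Case I, moreover,*
$$\|S_j(w-Gf)\|_2+\|S_j(d-\tfrac w2)\|_2+\|S_j(\bar d-\tfrac w2)\|_2\le C\mathfrak m_2(z_j),\qquad\|S_jq\|_{16/15}\le C\mathfrak m_{32/15}(z_j)^2.$$

We apply this with
$$a_i=b(u_i)+\sigma(u_i)h_i,\qquad\gamma=a_1-a_0,\qquad f=\gamma+V(u_1-u_0).$$
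In $D$ set $u_\theta=u_0+d$ and $u_{\bar\theta}=u_0+\bar d$. Outside $D$ set $u_\theta=\bar\theta u_0+\theta u_1$ and $u_{\bar\theta}=\theta u_0+\bar\theta u_1$. In Case I both fields are close to $\frac12(u_0+u_1)$ near $x=0$. In Case II, $u_\theta$ equals $u_0$ for $x\le0$ and $u_1$ for $x\ge1$, while $u_{\bar\theta}$ does the opposite.

**Proposition 3.6.** *In both cases $w=u_1-u_0$ in $D$, and $u_\theta,u_{\bar\theta}$ solve (2.1) with drifts $h_\theta,h_{\bar\theta}$ of finite cost. Let*
$$\Delta=\mathcal C(h_\theta)+\mathcal C(h_{\bar\theta})-\mathcal C(h_0)-\mathcal C(h_1).$$
*There are $c_0,C_0>0$, independent of $\delta,\alpha,\ell$, such that*

$$\Delta+c_0\,\mathbb E\!\int\chi f^2\le\mathbb E\!\int\big(C_0\varepsilon^2+K\rho^{1/2}\big)\chi f^2+K\!\int\chi+C\,\mathbb E\!\int\iota^2.\tag{3.4}$$

Case I of (3.4) shows that $u_0$ and $u_1$ are close near the line. With this information, Case II shows that their right halves can be exchanged at negligible cost. The outcome is a quantitative Markov property.

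**Proposition 3.7.** *Under (B) there is $\alpha>0$ with the following property. For each $\delta$ and each $\mathcal F^1$-measurable $F$ with $|F|\le1$, there is a 1-Lipschitz function $\Lambda$ with $|\Lambda|\le1$ such that*
$$\big\|\mathbb E[F|\mathcal F_0]-\Lambda(SU)\big\|_p\le C_p\,\delta^{\alpha/8}\qquad\text{for all }p<\infty.$$

Because the exponent does not depend on $p$, all vertical lines can be treated simultaneously.

**Theorem 3.8.** *Assume (A) and let $T<\infty$.*

*(i) The filtration $(\mathcal F_x)_{x\in\mathbb R}$ is right-continuous, and all its martingales have continuous versions.*

*(ii) $Y$ is a strong Markov process. For each bounded Borel function $\Phi$ on $C([0,\infty);E)$ there is a Borel function $\Pi\Phi$ on $\mathbb R\times E$ such that*
$$\mathbb E[\Phi(Y_{\tau+\cdot})\,|\,\mathcal F_\tau]=\Pi\Phi(\tau,Y_\tau)\quad\text{a.s.}$$
*for every real-valued $(\mathcal F_x)$-stopping time $\tau$.*

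*(iii) If $u^{\rm in}$ is constant, then $Y$ is stationary and homogeneous: $\Pi\Phi$ can be chosen independent of its first argument.*

**Corollary 3.9.** *Assume (A) and let $T\le\infty$.*

*(i) $\mathcal F_x$ and $\mathcal F^x$ are conditionally independent given $Y_x$. Moreover $\sigma(Y_x)=\mathcal F_x\cap\mathcal F^x$ is the smallest σ-algebra with this property.*

*(ii) If $T<\infty$, or if $u^{\rm in}$ is constant, then*
$$\sigma(Y_x)=\bigcap\big\{\sigma(U|_{\mathcal O}):\ \mathcal O\supseteq\{x\}\times(0,T)\text{ open}\big\}.$$

*(iii) Let $T=\infty$, and let $\tau$ be a real-valued stopping time for the filtration $(\mathcal F_x(T_0))$ of some finite horizon $T_0$. Then $\bigvee_{T_0\le T'<\infty}\mathcal F_\tau(T')$ and $Y_{\tau+\cdot}$ are conditionally independent given $(\tau,Y_\tau)$. If $u^{\rm in}$ is constant, $Y_\tau$ alone suffices.*

The final corollary of [AB] asserts, in the Gaussian case, that the germ σ-algebra is strictly larger than $\sigma(Y_x)$. By (ii), no difference remains after completion.

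For additive noise, (3.1) becomes a closed stochastic equation for $Y$.

**Corollary 3.10.** *Assume (A) with $\sigma=1$, $b\in C^1$ and $T<\infty$. For $g\in C_c^\infty((0,T))$ there is a Borel function $\varrho_g$ such that*
$$\xi(\mathbf 1_{(x_0,x]}\otimes g)-\int_{x_0}^x\varrho_g(y,Y_y)\,dy,\qquad x\ge x_0,$$
*is an $(\mathcal F_x)$-Wiener process with variance parameter $\int_0^Tg^2$.*

## 4 Proofs

*Proof of* **Proposition 3.1.** By the Burkholder–Davis–Gundy (BDG) inequality, the supremum over $t$ of the stochastic integral in (3.1) has $L^p$ norm at most $C_p|x'-x|^{1/2}$, locally in $x,x'$. Kolmogorov's criterion gives a $C([0,T])$-valued version that is locally $\frac13$-Hölder. Integrating (1.1) in time expresses $\partial_x^2\int_0^tU\,ds$ as the $x'$-derivative of the right side of (3.1). Two integrations in space give the assertions. ∎

*Proof of* **Lemma 3.2.** (i) Take $s=0$. By symmetry of the kernel in $x,y$, we may assume $r:=\rho(y)\le\rho(x)$. Let $B$ be a Brownian motion with generator $\partial_x^2$, started at zero. Then $V(y+B_t)\ge10^4/(r^2+B_t^2)$ while $y+B_t\in D$. By Itô's formula,
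$$(r^2+t+B_t^2)^{50}\exp\Big(-\int_0^tV(y+B_s)\,ds\Big),$$
killed when $y+B$ leaves $D$, is a supermartingale. The Feynman–Kac formula gives $\int_DG\,dx\le(1+t/r^2)^{-50}$.

The semigroup property then yields $G\le Ct^{-1/2}(1+t/r^2)^{-50}$. Also, $G$ is bounded by the free heat kernel. Take the geometric mean of these two bounds and use $\langle z,z'\rangle\le(1+|x-y|/\sqrt t)(1+\sqrt t/r)$. This gives
$$G(z,z')\le C(t-s)^{-1/2}e^{-(x-y)^2/16(t-s)}\langle z,z'\rangle^{-50}.$$
The integral in (i) is therefore at most $C\int_0^\infty t^{-1/2}(1+\sqrt t/\rho(x))^{-2}e^{-\nu t}dt$, which is bounded as claimed. The integral in $z$ is treated in the same way.

(ii) The function $\phi$ is smooth in $D\times[0,T)$. For Lipschitz $\pi$ with compact support in $D$, multiplication by $\pi^2\phi$ gives $\int V\pi^2\phi^2\le\int\pi'^2\phi^2$. Take $\pi=((\rho-r)^+)^{51}$ and let $r\downarrow0$. Then $\lambda\int\rho^{100}\phi^2\le51^2\int\rho^{100}\phi^2$, so $\phi=0$.

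(iii) Cut a test function off within distance $r$ of the endpoint. The derivatives of the cutoff contribute at most $Cr^{-2}$ times the integral of $|\phi|$ over that neighbourhood. By Cauchy–Schwarz this is $O(r^{1/2})$. The other terms converge as $r\downarrow0$.

(iv) For $0\le x\le\delta$, Taylor's formula and the equation give
$$\Phi_j(x)-\Phi_j(0)-x\Phi_j'(0)=-\int_{B_j}(x-y)^+(\phi\varphi_j'+\eta\varphi_j)\,dz'-\zeta\big(\mathbf 1_{B_j}(x-y)^+g\varphi_j\big).$$
The $L^p$ norm of this expression is at most $C_p\delta$ times the square bracket in (iv). The same holds for $\delta^{-1}\int_0^\delta|\Phi_j|\,dx$. Conclude with
$$|\Phi_j(0)|+\delta|\Phi_j'(0)|\le C\delta^{-1}\int_0^\delta|\Phi_j(0)+x\Phi_j'(0)|\,dx.\qquad∎$$

*Proof of* **Proposition 3.3.** Let $k$ be predictable in the filtration of $\xi$, let $n$ be a $\xi$-measurable vector, and let both be square integrable. Put $M=\xi(k)+n\cdot N$ and $\langle M\rangle=|k|_{L^2}^2+|n|^2$. Girsanov's theorem, localisation and Fatou's lemma give, for $\Phi\ge0$,
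$$\mathbb E\big[e^{-M-\langle M\rangle/2}\,\Phi(\xi+k,N+n)\big]\le\mathbb E\,\Phi(\xi,N).$$
Suppose $\mathcal H$ is generated by variables that this shift leaves unchanged. Then $\mathbb E[e^{-M-\langle M\rangle/2}|\mathcal H]\le1$, and Jensen's inequality gives

$$-\mathbb E[M|\mathcal H]\le\tfrac12\mathbb E[\langle M\rangle|\mathcal H].\tag{4.1}$$

Let $\psi$ be the indicator of a square $[x,x+r]\times[t,t+r]\subset D\times[0,T]$. Let $p\ge2$ and $0<|\kappa|\le1$. We solve
$$\phi=G(\kappa\sigma(U)\psi)+G\big([\sigma(U+\phi)-\sigma(U)]\xi\big).$$
By BDG and Lemma 3.2(i), the right side is a contraction for the norm $(\int\rho^{-4}e^{-\nu s}\|\phi(z')\|_p^2\,dz')^{1/2}$ when $\nu$ is large. Minkowski's inequality, applied to the first term, gives
$$\Big(\int\rho^{-4}\|\phi\|_p^2\Big)^{1/2}\le C_p|\kappa|\int\psi\rho^{-3/2}.$$

Extend $\phi$ by zero outside $D$. By Lemma 3.2(iii), $U+\phi=\mathcal U(\xi+k)$, where $k$ vanishes outside $D$ and
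$$k=\frac{\kappa\sigma(U)\psi-V\phi+b(U)-b(U+\phi)}{\sigma(U+\phi)},\qquad|k-\kappa\psi|\le CV|\phi|\quad\text{in }D.$$
Take $n=-S\phi$. In Case I, Lemma 3.2(iv) gives $\big\||n|\big\|_p\le C_p|\kappa|\int\psi\rho^{-3/2}$. In Case II, $\phi$ vanishes on $\{x\le0\}$ and $n=0$.

In both cases the shift preserves $X$ and the noise up to time $t$. Let $\mathcal H_t$ be the σ-algebra these generate. By BDG,
$$\|M-\kappa\xi(\psi)\|_p\le C_p|\kappa|\int\psi\rho^{-3/2},\qquad\|\langle M\rangle\|_p=O(\kappa^2).$$
Divide (4.1) by $|\kappa|$, take $L^p$ norms of positive parts, and let $\kappa\to0$ from both sides. We get
$$\big\|\mathbb E[\xi(\psi)|\mathcal H_t]\big\|_p\le C_p\int\psi\rho^{-3/2}.$$

The conditional expectation on the left equals $\mathbb E[\int\psi\,\mathfrak h^X|\mathcal H_t]$. After division by $r^2$, it converges in $L^2(\Omega)$ to $\mathfrak h^X(x,t)$ for almost every $(x,t)$, by Lebesgue's differentiation theorem. Fatou's lemma finishes the proof. ∎

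*Proof of* **Lemma 3.4.** Under $\mathbb P$, the law of $\xi$ given $O=o$ is
$$\mu_o=Z(o)^{-1}e^{-|S\mathcal U-o|^2/2}\,\mathbb W.$$
Let $\nu_o$ be the law of $\zeta+h$ given $O=o$. Applying (3.3) conditionally on $O$ gives
$$\mathbb E\,H(\nu_O|\mu_O)\le\mathcal C(h)+\mathbb E\log Z(O).$$
By (3.2), equality holds for $h_0$ and for $h_1$. For $h_0$ the left side vanishes. Hence

$$\mathbb E\,H(\nu_O|\mu_O)\le\mathcal C(h)-\mathcal C(h_0),\qquad\mathcal C(h_1)-\mathcal C(h_0)=\mathbb E\,\Xi,\tag{4.2}$$

where $\Xi=-\log\mathbb P(A|O)$. Pinsker's and Jensen's inequalities give (i).

On the coupling space, $\mathbb Ee^\Xi\le1/\mathbb P(A)\le\delta^{-\ell}$, so $\|\Xi\|_2\le K$. If $u=u_1$ on $\{x\le0\}$, then $\nu_O$ is concentrated on the section of $A$ at $O$. Therefore $H(\nu_O|\mu_O)\ge\Xi$, and (ii) follows from (4.2).

For $p'\ge p$, the $L^p(\mathbb P_i)$ norm of a variable is at most $\delta^{-\ell/p'}$ times its $L^{p'}(\mathbb P)$ norm. Thus bounds on all moments under $\mathbb P$ transfer to the coupling at the cost of a factor $K$. This gives the bound on $u_i$. By Proposition 3.3, it also proves (iii) in Case II with $m=1+|h_0|+|h_1|$.

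In Case I, let $\hat h$ be $\mathfrak h^O$ evaluated on the second system. Put $m=1+|h_0|+|\hat h|$ and $\iota=|h_1-\hat h|$. The bound on $m$ again follows from Proposition 3.3. Subtracting the two instances of (3.2) gives
$$\Xi=\zeta(h_1-\hat h)+\tfrac12|\iota|_{L^2}^2.$$
Taking expectations yields $\mathbb E|\iota|_{L^2}^2\le K$. Taking $L^2(\Omega)$ norms and using the Itô isometry then yields $\big\||\iota|^2_{L^2}\big\|_2\le K$. ∎

*Proof of* **Lemma 3.5.** Fix $z=(x,t)$ and put
$$[\phi]_{p,n}=\sup_{z'}\langle z,z'\rangle^{-n}\|\phi(z')\|_p.$$
By Cauchy–Schwarz and Lemma 3.2(i), if $|\eta(z')|\le\langle z,z'\rangle^n|f(z')|$ with $n\le10$, then

$$[G\eta]_{p,n+11}\le C\mathfrak m_p(z).\tag{4.3}$$

By BDG and the same lemma, for $n\le41$,

$$[G(g\zeta)]_{p,n+1}\le C\rho(x)^{1/2}[g]_{p,n}.\tag{4.4}$$

If a factor $e^{-\nu s}$ is inserted in the definition of $[\cdot]_{p,n}$, the map $g\mapsto G(g\zeta)$ has norm at most $C\nu^{-1/4}$. Hence $\mathcal T$ is well defined by contraction. For the same reason, if $\phi=G\eta+G(g\zeta)$ with $|g|\le C|\phi|+g_0$, and the left side below is finite, then

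$$[\phi]_{p,n+1}\le C[G\eta]_{p,n+1}+C\rho(x)^{1/2}[g_0]_{p,n}.\tag{4.5}$$

From now on weights and $\mathfrak m_p$ on the right side of an estimate are evaluated at $z$. Since $\theta,\bar\theta$ are 9-moderate, (4.3) and (4.5) give
$$[w]_{p,11}\le C\mathfrak m_p,\qquad[d]_{p,20}\le C\theta\,\mathfrak m_p,\qquad[\bar d]_{p,20}\le C\bar\theta\,\mathfrak m_p.$$
Then (4.4) gives $[w-Gf]_{p,12}\le C\rho^{1/2}\mathfrak m_p$.

Next consider $\phi=d-\theta(x)w$, with $x$ frozen, so that $\phi(z)=e(z)$. Its forcing is $(\theta-\theta(x))f$. Its noise coefficient is
$$\sigma(u_0+d)-\bar\theta(x)\sigma(u_0)-\theta(x)\sigma(u_0+w),$$
which is bounded by $C|\phi|+C\chi(x)|w|$. By (2.2), (4.3) and (4.5),
$$[\phi]_{p,21}\le C\chi(\varepsilon+\rho^{1/2})\mathfrak m_p.$$
The bound on $\bar e$ is symmetric.

The field $q$ has no forcing. Because $\sigma''$ is bounded, its noise coefficient satisfies

$$|\sigma(u_0+d)+\sigma(u_0+\bar d)-\sigma(u_0)-\sigma(u_0+w)|\le C|q|+C|d\bar d|.\tag{4.6}$$

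Since $[d\bar d]_{2,40}\le C\chi\mathfrak m_4^2$, we obtain $[q]_{2,41}\le C\chi\rho^{1/2}\mathfrak m_4^2$.

In Case I take $z=z_j$. Then $\theta(x)=\frac12$, and on $B_j$ we have $\rho=\varepsilon=\delta$ and $\langle z_j,\cdot\rangle\le3$. Inserting the preceding bounds into Lemma 3.2(iv) gives the three stated $L^2$ estimates, as well as $\|S_jq\|_2\le C\mathfrak m_4(z_j)^2$.

It remains to lower the exponents in the two estimates for $q$. After division by a deterministic factor, each reads
$$\|X(f)\|_2\le\|\Theta(f)\|_2,\qquad\Theta(f)=(\mathcal M_zf)^2,$$
and holds for every predictable $f$. For $r>0$, let $f^r$ be $f$ switched off at the stopping time when the time integral defining $\Theta(f)$ reaches $r$. Then $\Theta(f^r)=\Theta(f)\wedge r$. By uniqueness up to a stopping time, $X(f^r)=X(f)$ on $\{\Theta(f)<r\}$. Consequently
$$\mathbb P(|X(f)|>r)\le\mathbb P(\Theta(f)\ge r)+r^{-2}\,\mathbb E(\Theta(f)\wedge r)^2.$$
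Integration against $r^{1/15}dr$ gives $\|X(f)\|_{16/15}\le C\|\Theta(f)\|_{16/15}$, as required. ∎

*Proof of* **Proposition 3.6.**

*Step 1: preliminary bounds.* We have $|f|\le C(m+\iota)+V|u_1-u_0|$. Lemma 3.4(iii) therefore gives

$$\|f(z)\|_2\le K\rho^{-2}+C\|\iota(z)\|_2,\qquad\|\mathcal M_zf\|_4\le K\rho^{-2}.\tag{4.7}$$

For fixed $\delta$ we have $\chi=O(\rho^4)$, so $\mathbb E\int\chi f^2<\infty$. Since
$$(L+V)(u_1-u_0)=f+[\sigma(u_1)-\sigma(u_0)]\zeta,$$
Lemma 3.2(ii) shows that $u_1-u_0=\mathcal Tf=w$.

In $D$ we have $Lu_\theta=a_0+\eta+\sigma(u_\theta)\zeta$ and $Lu_{\bar\theta}=a_0+\bar\eta+\sigma(u_{\bar\theta})\zeta$, where
$$\eta=\theta\gamma-Ve,\qquad\bar\eta=\bar\theta\gamma-V\bar e,\qquad\eta+\bar\eta=\gamma-Vq.$$
By Lemma 3.5 and (4.7), $\|e\|_2+\|\bar e\|_2\le K\chi$. At an endpoint where $\theta\to0$, Lemma 3.2(iii) thus applies to $u_\theta-u_0=\theta w+e$ and to $u_{\bar\theta}-u_1=-\theta w+\bar e$. At an endpoint where $\theta\to1$, interchange $u_0$ and $u_1$.

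Hence both fields solve (2.1) on the whole line. Outside $D$ their drifts are $h_0,h_1$ in some order. Inside $D$, with $\varsigma=1/\sigma$ and $\beta=b/\sigma$, they are
$$h_\theta=\varsigma(u_\theta)(a_0+\eta)-\beta(u_\theta),\qquad h_{\bar\theta}=\varsigma(u_{\bar\theta})(a_0+\bar\eta)-\beta(u_{\bar\theta}).$$
These drifts are square integrable, and Step 3 shows that the observation costs are finite as well.

Most errors will be bounded by $K\mathcal R$, where
$$\mathcal R=\int\chi\rho\,\|\mathcal M_zf\|_{32/15}^2\,dz.$$
Interpolation and (4.7) give
$$\|\mathcal M_zf\|_{32/15}^2\le\|\mathcal M_zf\|_2^{7/4}\|\mathcal M_zf\|_4^{1/4}\le K\rho^{-1/2}\big(1+\|\mathcal M_zf\|_2^2\big).$$
By (2.3),

$$\mathcal R\le K\int\chi+K\,\mathbb E\int\rho^{1/2}\chi f^2.\tag{4.8}$$

In Case I, $\mathcal M_{z_j}f\le C\mathcal M_zf$ for $z\in B_j$, and $B_j$ has area $\delta^3$. Therefore

$$\sum_j\mathfrak m_{32/15}(z_j)^2\le C\mathcal R.\tag{4.9}$$

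*Step 2: the cost of the drifts.* Write $\Box g=g_\theta+g_{\bar\theta}-g_0-g_1$ for any quantity attached to the four solutions. Put
$$k=h_1-h_0,\quad r=h_\theta-h_0-\theta k,\quad\bar r=h_{\bar\theta}-h_0-\bar\theta k,\quad W=|w|+\frac{|e|+|\bar e|}{\chi}.$$
Expanding the squares,

$$\tfrac12\Box(h^2)=-\chi k^2+h_0(r+\bar r)+k(\theta r+\bar\theta\bar r)+\tfrac12(r^2+\bar r^2).\tag{4.10}$$

The differences $u_\theta-u_0$ and $u_{\bar\theta}-u_1$ are bounded by $\theta W$. The differences $u_\theta-u_1$ and $u_{\bar\theta}-u_0$ are bounded by $\bar\theta W$. With $P_i(u)=\varsigma(u)a_i-\beta(u)$ we have
$$r=-\varsigma(u_\theta)Ve+\bar\theta\,[P_0(u_\theta)-P_0(u_0)]+\theta\,[P_1(u_\theta)-P_1(u_1)],$$
and similarly for $\bar r$. As $\varsigma$ and $\beta$ are bounded and Lipschitz,

$$|r|+|\bar r|\le CV(|e|+|\bar e|)+C(m+\iota)(\chi W\wedge1).\tag{4.11}$$

There is a cancellation in the sum:
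$$r+\bar r=a_0\Box\varsigma-\Box\beta+\eta\,[\varsigma(u_\theta)-\varsigma(u_1)]+\bar\eta\,[\varsigma(u_{\bar\theta})-\varsigma(u_1)]-\varsigma(u_1)Vq.$$
As in (4.6), $|\Box\varsigma|\le C(\chi W^2+|q|)$. Pairing the four terms in both possible ways gives $|\Box\beta|\le C(\theta\wedge\bar\theta)W\le C\chi W$. Also $|\gamma|\le C(|k|+m|w|)$. Hence

$$|r+\bar r|\le C\big[\chi W(1+mW+|k|)+V(|e|+|\bar e|)W+(m+V)|q|\big].\tag{4.12}$$

Insert (4.11) and (4.12) into (4.10). Use $|h_0|\le m$, Young's inequality, and the bound $|k|\iota(\chi W\wedge1)\le\chi m^2W^2+2\iota^2$, which follows from $|k|\le m+\iota$. The result is
$$\tfrac12\Box(h^2)\le-\tfrac12\chi k^2+C\Big[\frac{V^2(e^2+\bar e^2)}{\chi}+\chi+\chi m^2W^2+(mV+m^2)|q|+\iota^2\Big].$$
Lemmas 3.4(iii) and 3.5, with Hölder's inequality, give
$$\chi^{-1}V^2\,\mathbb E(e^2+\bar e^2)\le C\chi(\varepsilon^2+\rho)\|\mathcal M_zf\|_2^2,$$
$$\chi\,\mathbb E\,m^2W^2+\mathbb E(mV+m^2)|q|\le K\chi\big(\rho^{-3}\rho^4+\rho^{-7/2}\rho^{9/2}\big)\|\mathcal M_zf\|_{32/15}^2.$$
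By (2.3), the integrals of these terms are at most $C\,\mathbb E\int\varepsilon^2\chi f^2+K\mathcal R$.

*Step 3: the cost of the observation.* In Case II, $Su_\theta=Su_0$ and $Su_{\bar\theta}=Su_1$, so the observation does not contribute to $\Delta$. We then put $\Sigma=0$.

In Case I put $\Sigma=\mathbb E|Sw|^2$. The identity (4.10), for vectors and with $\theta=\frac12$, gives
$$\tfrac12\Box|Su-O|^2\le-\tfrac18|Sw|^2+(Su_0-O)\cdot Sq+C|S(d-\tfrac w2)|^2+C|S(\bar d-\tfrac w2)|^2.$$
The vector $O-Su_0$ has the law of $N$ under $\mathbb P_0$, so its coordinates have $L^{16}$ norm at most $K$. By Lemma 3.5 and (4.9), the last three terms have expectation at most $K\mathcal R$. In both cases, therefore,

$$\Delta+\tfrac18\Big(\mathbb E\!\int\chi k^2+\Sigma\Big)\le C\,\mathbb E\!\int\varepsilon^2\chi f^2+K\mathcal R+C\!\int\chi+C\,\mathbb E\!\int\iota^2.\tag{4.13}$$

*Step 4: a Hardy inequality.* This is where both components of the Cauchy data are needed. Let $\phi$ be deterministic, supported in $|x|\le\frac34$, with zero initial value and $L\phi\in L^2$. We claim that

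$$\big|(|x|\vee\delta)^{-2}\phi\big|_{L^2}\le C\big(|L\phi|_{L^2}+|S\phi|\big).\tag{4.14}$$

Integration by parts gives $|\partial_t\phi|_{L^2}^2+|\partial_x^2\phi|_{L^2}^2\le|L\phi|_{L^2}^2$. Let $\tilde\phi=\delta^{-2}\Phi_j$ on the $j$th time interval. Then
$$|\phi-\tilde\phi|_{L^2}\le C\delta^2|\partial_t\phi|_{L^2},\qquad|\partial_x^2\tilde\phi|_{L^2}\le C|\partial_x^2\phi|_{L^2}.$$
The Taylor polynomial $\tilde\phi(0,t)+x\partial_x\tilde\phi(0,t)$ contributes at most $C|S\phi|$ to (4.14). Indeed, the integrals of $(|x|\vee\delta)^{-4}$ and $x^2(|x|\vee\delta)^{-4}$ over $\mathbb R$ are $O(\delta^{-3})$ and $O(\delta^{-1})$. The Taylor remainder contributes at most $C|\partial_x^2\tilde\phi|_{L^2}$, by the classical second-order Hardy inequality. This proves (4.14).

*Step 5: from $k$ to $f$.* In Case I let $\psi=\vartheta^2$, where $\vartheta$ is a fixed smooth cutoff equal to one on $[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. In Case II let
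$$\psi=\vartheta^2\big/\cosh\big(\tfrac\alpha2\log(x/\sqrt\delta)\big),$$
where $\vartheta=1$ on $[2\delta,\frac12]$, $\vartheta$ is supported in $[\delta,\frac34]$, and $x|\vartheta'|+x^2|\vartheta''|\le C$. On this support $\chi$ is comparable to $\cosh^{-2}(\frac\alpha2\log(x/\sqrt\delta))$. In both cases $\rho$ is comparable to $|x|\vee\delta$ on the support of $\psi$, and
$$\psi^2\le C\chi,\qquad\chi\le C(\psi^2+\varepsilon^2\chi),\qquad\Psi:=|\psi''|+\psi'^2/\psi\le C\varepsilon\chi^{1/2}\rho^{-2}.$$

Let $v=Gf$, so that $Lv=f-Vv=\gamma+V(w-v)$. Multiplying $Lv$ by $\psi'^2v$ and integrating gives
$$|\psi'\partial_xv|_{L^2}^2\le C\int\psi'^2|v||Lv|+C|\psi''v|_{L^2}^2.$$
It follows that $|L(\psi v)|_{L^2}\le C|\psi Lv|_{L^2}+C|\Psi v|_{L^2}$. Apply (4.14) pathwise to $\psi v$ and use $f=Lv+Vv$:
$$|\psi f|_{L^2}\le C\big(|\psi\gamma|_{L^2}+|\psi V(w-v)|_{L^2}+|\Psi v|_{L^2}+\psi(0)|Sv|\big).$$
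Now square and take expectations. Using $|\gamma|\le C(|k|+m|w|)$, Lemma 3.5, (2.3) and (4.9), we obtain

$$\mathbb E\!\int\chi f^2\le C\Big(\mathbb E\!\int\chi k^2+\Sigma\Big)+C\,\mathbb E\!\int\varepsilon^2\chi f^2+K\mathcal R.\tag{4.15}$$

Combining (4.8), (4.13) and (4.15) proves (3.4). The parameter $\ell$ has entered only through $K$. ∎

*Proof of* **Proposition 3.7.** Fix $\alpha\in(0,\frac12]$ with $3C_0\alpha^2\le c_0/2$. Let $\ell$ and $A$ be as in Section 3, and let $\delta$ be small.

First use Case I. By Lemma 3.4, $\Delta\ge\mathcal C(h_0)-\mathcal C(h_1)\ge-K$. Thus (3.4) gives
$$c_0\,\mathbb E\!\int\chi f^2\le K+K\,\mathbb E\!\int(|x|\vee\delta)^{1/2}\chi f^2.$$
Split the last integral at $|x|=x_*:=(c_0/2K)^2$, which exceeds $\delta$. The inner part is absorbed on the left. The outer part is at most $Kx_*^{-4}$ by (4.7), and this is again a quantity $K$. Hence $\mathbb E\int\chi f^2\le K$. Lemma 3.5 and (2.3) turn this into

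$$\mathbb E\int_{|x|\le1/2}\big(\gamma^2+(|x|\vee\delta)^{-4}w^2\big)\le K.\tag{4.16}$$

Next use Case II. The fields $\gamma$ and $w=u_1-u_0$ are the same as before, and now $\iota=0$. Choose $x_*\in[\delta,\frac12]$ such that $1/x_*$ is a quantity $K$ and the coefficient in (3.4) satisfies
$$C_0\varepsilon^2+K\rho^{1/2}\le c_0+3C_0\frac{\delta}{x+\delta}\qquad\text{for }x\le x_*.$$
For $x\le\frac12$, the bounds $\chi\le R$ and $x^\alpha\delta/(x+\delta)\le\delta^\alpha$ give
$$\frac{\delta}{x+\delta}\,\chi f^2\le C\delta^{\alpha/2}\big(\gamma^2+(x\vee\delta)^{-4}w^2\big),$$
which is controlled by (4.16). For $x\ge\delta$ we have $\chi\le R^{-1}\le16\,\delta^{\alpha/2}x^{-\alpha}(1-x)^4$. With (4.7), this gives
$$\int\chi\le C\delta^{\alpha/2},\qquad\mathbb E\int_{x\ge x_*}\chi f^2\le K\delta^{\alpha/2}x_*^{-5}.$$
Altogether, (3.4) yields $\Delta\le K\delta^{\alpha/2}$.

Since $u_{\bar\theta}=u_1$ on $\{x\le0\}$, Lemma 3.4(ii) shows that $\mathcal C(h_\theta)-\mathcal C(h_0)\le\Delta$. Since $u_\theta=u_1$ on $\{x\ge1\}$, we have $F(u_\theta)=F(u_1)$. Lemma 3.4(i) now gives

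$$|\mathbb E_{\mathbb P_1}F-\mathbb E_{\mathbb P_0}F|\le K\delta^{\alpha/4}.\tag{4.17}$$

Return to the original probability space and put $Z=\mathbb E[F|\mathcal F_0]-\mathbb E[F|O]$. We have $\mathcal F_0\vee\sigma(O)=\mathcal F_0\vee\sigma(N)$, and $N$ is independent of $U$. The left side of (4.17) is therefore $|\mathbb E[Z|A]|$.

Take $A=\{Z>\delta^{\alpha/8}\}$ or $A=\{Z<-\delta^{\alpha/8}\}$. For small $\delta$, (4.17) is impossible for these events, so both have probability less than $\delta^\ell$. As $\ell$ is arbitrary and $|Z|\le2$, we conclude that $\|Z\|_p\le C_p\delta^{\alpha/8}$.

Finally, write $\mathbb E[F|O]=\Lambda_0(O)$ with $|\Lambda_0|\le1$, and put $\Lambda(v)=\mathbb E\Lambda_0(v+N)$. Differentiating the Gaussian density shows that $\Lambda$ is 1-Lipschitz. Since $\mathbb E[F|\mathcal F_0]-\Lambda(SU)=\mathbb E[Z|\xi]$, the proposition follows. ∎

*Proof of* **Theorem 3.8.** Let $F$ be $\mathcal F^{x_1}$-measurable with $|F|\le1$, and let $M$ be the càdlàg version of $\mathbb E[F|\mathcal F_{x+}]$. We first find a Borel function $\Gamma_F$ such that

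$$\mathbb P\big(M_x=\Gamma_F(x,Y_x)\text{ for all }x<x_1\big)=1.\tag{4.18}$$

It suffices to do this on each interval $[x_0,x_1-r)$ with $r>0$.

Suppose first that the coefficients obey the bounds in (B) on the strip $[x_0-r,x_1]$. For $x\in[x_0,x_1-r]$, the field $(y,t)\mapsto U(x+ry,r^2t)$ then satisfies (B), with constants uniform in $x$. Apply Proposition 3.7 to this field with $\delta_n=2^{-n}\sqrt T/r$. Denote its discretised Cauchy data by $S^{(n)}Y_x$ and the resulting Lipschitz function by $\Lambda_{n,x}$. A union bound with large $p$ and the Borel–Cantelli lemma give
$$\max_{x\in2^{-15n}\mathbb Z\cap[x_0,x_1-r]}\big|\mathbb E[F|\mathcal F_x]-\Lambda_{n,x}(S^{(n)}Y_x)\big|\to0\quad\text{a.s.}$$
Integration by parts in $t$ and Proposition 3.1 give
$$|S^{(n)}Y_x-S^{(n)}Y_{x'}|\le C(\omega)\,\delta_n^{-4}|x-x'|^{1/3}.$$
Let $x^{(n)}$ be the first grid point strictly to the right of $x$. By martingale regularisation, almost surely $\mathbb E[F|\mathcal F_{x^{(n)}}]\to M_x$ for all $x$. Hence
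$$M_x=\lim_n\Lambda_{n,x^{(n)}}(S^{(n)}Y_x)$$
simultaneously for all $x\in[x_0,x_1-r)$. This proves (4.18) on that interval.

Under (A), choose compact intervals $I_j\subset I$ such that $U$ stays in $I_j$ on the strip with probability at least $1-2^{-j}$. On the strip, modify the coefficients outside $I_j$ so that they obey the bounds in (B). By uniqueness, the new solution $U^j$ satisfies $\mathbb P(U^j\ne U)\le2^{-j}$. Let $\Gamma_j$, with $|\Gamma_j|\le1$, be the function just constructed for $U^j$. On path space write $M^j_x=\Gamma_j(x,Y_x)$, and let $P$ and $P_j$ be the laws of $U$ and $U^j$.

Fix $a>0$ and a finite set of points. Let $\tau$ be the first of them at which $M-M^j>a$, and let $B$ be the event that there is one. Optional sampling under both laws gives
$$aP(B)\le E_P[(M_\tau-M^j_\tau)\mathbf 1_B]=(E_P-E_{P_j})[(F-M^j_\tau)\mathbf 1_B]\le4\cdot2^{-j}.$$
The same bound holds with the opposite sign. Let the finite set increase to the rationals, and note that $M^j$ is almost surely right-continuous on $\{U^j=U\}$. By Borel–Cantelli, $M^j\to M$ uniformly on the interval, almost surely. Thus (4.18) holds with $\Gamma_F=\limsup_j\Gamma_j$.

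(i) Products $F_0F$ of bounded variables, with $F_0\in\mathcal F_x$ and $F\in\mathcal F^{x_1}$ for some $x_1>x$, are total among square integrable functions of $U$. By (4.18),
$$\mathbb E[F_0F|\mathcal F_{x+}]=F_0\,\Gamma_F(x,Y_x)$$
is $\mathcal F_x$-measurable. Hence $\mathcal F_{x+}=\mathcal F_x$. Continuity of $U$ gives $\mathcal F_{x-}=\mathcal F_x$, so no martingale jumps at a fixed point.

The martingale in (4.18) is predictable on $(-\infty,x_1)$, and therefore continuous there. Consequently the martingale of any product of bounded functions of finitely many $Y_{x_i}$ is continuous. Density and Doob's inequality extend this to all martingales.

(ii) Let $\Phi$ be bounded and continuous, and put $F_y=\Phi(Y_{y+\cdot})$. This variable is $\mathcal F^y$-measurable and continuous in $y$. By (4.18) and optional sampling,

$$\mathbb E[F_y|\mathcal F_\tau]=\Gamma_{F_y}(\tau,Y_\tau)\quad\text{on }\{\tau<y\}.\tag{4.19}$$

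The grid point $\tau^{(n)}$ is $\mathcal F_\tau$-measurable and takes countably many values, so we may substitute it for $y$. Letting $n\to\infty$ proves (ii) with
$$\Pi\Phi(x,\cdot)=\limsup_n\Gamma_{F_{x^{(n)}}}(x,\cdot).$$
The functions $\Phi$ for which $\Pi\Phi$ exists form a vector space closed under bounded pointwise limits. This space therefore contains all bounded Borel functions.

(iii) Stationarity follows from translation invariance and uniqueness. We may then take $\Gamma_{F_y}(x,\cdot)=\Gamma_{F_0}(x-y,\cdot)$. Multiply (4.19) by $n\mathbf 1_{\{\tau<y<\tau+1/n\}}$ and integrate in $y$. Fubini's theorem gives
$$\mathbb E\Big[n\int_\tau^{\tau+1/n}F_y\,dy\,\Big|\,\mathcal F_\tau\Big]=n\int_0^{1/n}\Gamma_{F_0}(-y,Y_\tau)\,dy.$$
The right side is a function of $Y_\tau$ alone. Let $n\to\infty$ and extend to Borel $\Phi$ as before. ∎

*Proof of* **Corollary 3.9.** For finite $T$, the conditional independence in (i) is Theorem 3.8(ii). For $T=\infty$, and for (iii), take a bounded function of the right half that involves only a finite time window. Apply the theorem on increasing horizons and use martingale convergence.

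Any σ-algebra that makes $\mathcal F_x$ and $\mathcal F^x$ conditionally independent contains their intersection, and this intersection contains $\sigma(Y_x)$. This completes (i).

The germ σ-algebra in (ii) contains $\sigma(Y_x)$ and is contained in $\mathcal F_{x+}\cap\bigcap_{y<x}\mathcal F^y$. For finite $T$, Theorem 3.8(i) and its mirror image identify the latter with $\mathcal F_x\cap\mathcal F^x$.

For $T=\infty$, the spaces $L^2(\mathcal F_{x+})\ominus L^2(\mathcal F_x)$ are mutually orthogonal in a separable Hilbert space. All but countably many are therefore trivial. If $u^{\rm in}$ is constant, stationarity makes all of them trivial, and the same argument applies. ∎

*Proof of* **Corollary 3.10.** Choose a compactly supported $\vartheta$, smooth on $(0,\infty)$, with $\vartheta(y)=y^+$ for $y\le1$. Its second derivative is the unit mass at zero plus a smooth function $\vartheta_2$. For $x<x'$ put
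$$\phi(y,t)=g(t)\int_x^{x'}\vartheta(y-a)\,da.$$
The shift $k=\kappa L\phi+b(U)-b(U+\kappa\phi)$ turns $U$ into $U+\kappa\phi$, which agrees with $U$ for $y\le x$. Letting $\kappa\to0$ from both sides in (4.1) gives
$$\mathbb E\big[\xi(L\phi-b'(U)\phi)\,\big|\,\mathcal F_x\big]=0.$$
By the stochastic Fubini theorem, this says that $\xi(\mathbf 1_{(x,x']}\otimes g)$ and $\int_x^{x'}X_a\,da$ have the same conditional expectation given $\mathcal F_x$, where
$$X_a=\xi\big((g'-b'(U)g)\,\vartheta(\cdot-a)-g\,\vartheta_2(\cdot-a)\big).$$

Since $\xi=LU-b(U)$, the variable $X_a$ is $\mathcal F^a$-measurable. Corollary 3.9(i) gives $\mathbb E[X_a|\mathcal F_a]=\varrho_g(a,Y_a)$ for almost every $a$, with $\varrho_g$ jointly Borel. The process in the statement is thus a continuous $(\mathcal F_x)$-martingale with quadratic variation $(x-x_0)\int_0^Tg^2$. Lévy's characterisation completes the proof. ∎
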